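\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Sharp Rates in the Central Limit Theorem\\ under Sublinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the error in Peng's central limit theorem for Lipschitz test functions, in any dimension and with uncertain mean and covariance. In the uniformly elliptic case the error is $O(\sqrt{\log n/n})$, and this order is attained by a fixed distribution. Without ellipticity, a bound on the $p$-th moment gives the rate $n^{1/p-1/2}$ for every $2<p<6$, which is the best rate such a bound can give. In particular, under Peng's original hypotheses the error is $O(n^{-r})$ for every $r<1/3$.
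\end{abstract}

\section{Introduction}

To use the central limit theorem (CLT) for a finite sample one needs to know the size of its error. In classical probability this error has order $n^{-1/2}$. When the mean and the covariance of the summands are uncertain, Peng \cite[Theorem 5.1]{Peng} proved that the sums
\[
\bar S_n=\sum_{i=1}^n\Big(\frac{X_i}{\sqrt n}+\frac{Y_i}{n}\Big)
\]
of an i.i.d.\ sequence under a sublinear expectation $\hE$ converge in law to $\xi+\zeta$, where $(\xi,\zeta)$ is $G$-distributed. This paper is about the size of
\[
\mathbf d_n:=\sup_{\mathrm{Lip}(\varphi)\le1}\big|\hE[\varphi(\bar S_n)]-\tE[\varphi(\xi+\zeta)]\big|.
\]

The first rates were obtained by Stein's method in \cite{FPSS} and \cite{Song20}. The rate in \cite{Song20} is $n^{-\alpha/2}$, where $\alpha\in(0,1)$ is a H\"older exponent for the nondegenerate $G$-heat equation. Krylov \cite{Kr20} allowed degeneracy. He obtained $n^{-1/6}$, and $n^{-1/4}$ when all third moments vanish. Huang and Liang \cite{HL} treated random vectors with mean uncertainty, with the exponent $1/6$ in general and $\max(\alpha/2,1/6)$ in the nondegenerate case; see \cite{BJKL} for convex expectations. Recently Song \cite{Song26} reached $(1+\log n)/\sqrt n$ in dimension one, for positive lower variance and $Y_i=0$. His proof uses a regularity estimate special to dimension one, and it leaves open whether the logarithm is optimal.

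We will prove that, in every dimension and with mean uncertainty,
\[
\begin{array}{ll}
\mathbf d_n\le C\sqrt{(1+\log n)/n}&\text{in the uniformly elliptic case},\\[2pt]
\mathbf d_n\le C\,n^{1/p-1/2},\quad 2<p<6,&\text{in general}.
\end{array}
\]
The first bound is attained, so the classical rate $n^{-1/2}$ fails under sublinear expectations. In the second bound $C$ depends on the distribution only through its $p$-th moment, and no bound of that kind has a better exponent.

Our starting point is Krylov's method \cite{Kr20}: mollify a supersolution of one problem, insert it into the other, and then exchange the two problems. In that method the resulting error is bounded in the supremum norm. Here we construct supersolutions that are strict enough to absorb most of it. In the general case this is done by subtracting a convex function of the gradient and the Hessian, in the spirit of Bernstein's technique. In the elliptic case it is done by a heavy-tailed mollifier. What then remains is a sum of oscillations over scales. We bound it by a square function estimate modelled on Dorronsoro's theorem \cite{Dor}.

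Section 2 fixes the setting. Section 3 constructs the supersolutions for the general case, and Section 4 contains the two estimates for the elliptic case. The main theorem and its optimality are proved in Section 5. Two technical lemmas are placed in the Appendix.

\section{Basic settings}

We work in a sublinear expectation space $(\Omega,\mathcal H,\hE)$ as in \cite{Peng}. Thus $\mathcal H$ is stable under $C_{l.Lip}$, the class of functions whose local Lipschitz constants grow polynomially. Throughout, $(X_i,Y_i)$, $i\ge1$, are $\R^d\times\R^d$-valued and distributed as $(X,Y):=(X_1,Y_1)$, and $\hE[X]=\hE[-X]=0$. Each $V=(X_{i+1},Y_{i+1})$ is independent of $U=(X_j,Y_j)_{j\le i}$, that is, $\hE[\psi(U,V)]=\hE[\hE[\psi(x,V)]_{x=U}]$ for $\psi\in C_{l.Lip}$. We put
\[
G(p,A)=\hE[\ip pY+\tfrac12\ip{AX}X],\qquad N=1+|X|+|Y|,\qquad M_p=\hE[N^p].
\]
In this framework every $M_p$ is finite.

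Let $(\xi,\zeta)$ be $G$-distributed under $\tE$, and let $\varphi$ be $1$-Lipschitz. By \cite[Section 4]{Peng}, the function
\[
u(t,x)=P_t\varphi(x):=\tE[\varphi(x+\sqrt t\,\xi+t\zeta)]
\]
is the unique viscosity solution of $\partial_tu=G(Du,D^2u)$, $u(0,\cdot)=\varphi$. By \cite[Theorem 5.1]{Peng}, $\hE[\varphi(\bar S_n)]\to u(1,0)$.

There is a family $\mathcal P$ of probability measures on $\R^{2d}$ such that
\[
\hE[\psi(X,Y)]=\sup_{\mu\in\mathcal P}E_\mu[\psi(X,Y)],\qquad\psi\in C_{l.Lip}(\R^{2d}).
\]
This follows from \cite[Lemma 2.4]{Peng} and the Daniell--Stone theorem. Indeed, if $\psi_k\downarrow0$, then $\psi_k(z)\le\max_{|z'|\le r}\psi_k(z')+|z|\psi_1(z)/r$, so $\hE[\psi_k(X,Y)]\downarrow0$ by Dini's theorem. Each $\mu\in\mathcal P$ has $E_\mu X=0$. Let $a_\mu=E_\mu[XX^T]$ and $b_\mu=E_\mu Y$, and let $\Gamma$ be the closed convex hull of the pairs $(a_\mu,b_\mu)$. For $0<h\le1$ we define
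\begin{gather*}
L_{a,b}=-\partial_t+\tfrac12\tr(aD^2)+\ip bD,\qquad L^0_\mu=L_{a_\mu,b_\mu},\\
L^h_\mu f(t,x)=h^{-1}E_\mu[f(t-h,x+\sqrt hX+hY)-f(t,x)].
\end{gather*}
We write $u^0=u$. For $h>0$ we set $u^h(t,\cdot)=\varphi$ if $0\le t<h$, and
\[
u^h(t,x)=\hE[u^h(t-h,x+\sqrt hX+hY)],\qquad t\ge h.
\]
By independence $u^{1/n}(1,0)=\hE[\varphi(\bar S_n)]$. Both evolutions commute with translations and contract the supremum norm. Since $\hE|\sum_{i\le k}X_i|^2\le kM_2$, it follows that for $0\le h\le1$
\begin{equation}\label{reg}
|u^h(t,x)-u^h(t',x')|\le|x-x'|+C(|t-t'|^{1/2}+|t-t'|+\sqrt h).
\end{equation}

A \emph{controlled process} is $Z_s=x+\int_0^sb_r\,dr+\int_0^s\sqrt{a_r}\,dW_r$, where $W$ is a classical Brownian motion and $(a_r,b_r)\in\Gamma$ is progressively measurable. For $F\ge0$ bounded, continuous and Lipschitz in $x$, let
\begin{equation}\label{control}
u_F(T,x)=\sup_ZE\Big[\varphi(Z_T)+\int_0^TF(t,Z_{T-t})\,dt\Big].
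\end{equation}
We use the following standard facts (see \cite{FS}, \cite{Kr80}). The function $u_F$ is continuous and satisfies the dynamic programming principle, and it equals $u$ when $F=0$. Taking constant controls in that principle gives, in the sense of distributions on $\{t>0\}$,
\begin{equation}\label{super}
L_{a,b}u_F\le-F,\qquad(a,b)\in\Gamma.
\end{equation}

For $z=(t,x)\in\R^{1+d}$ we write $[z]=\max(|t|^{1/2},|x|)$ and $Q_r=\{[z]\le r\}$. Kernels are dilated by $\psi_r(t,x)=r^{-d-2}\psi(t/r^2,x/r)$. Fix an even smooth $\chi$ with $\mathbf 1_{Q_1}\le\chi\le\mathbf 1_{Q_2}$, and let $\Phi$ be the function with Fourier transform $\hat\Phi=\chi$. Fix also a probability density $\Pi$ in the Schwartz class with $\hat\Pi$ supported in $Q_1$. Then $\Phi*\Pi=\Pi$.

\section{Smooth supersolutions}

We first smooth with a kernel of compact spectrum, as in the classical proof of the Berry--Esseen theorem.

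\begin{lemma}\label{smooth}
Let $0<\eps\le1$, $0\le h\le\eps^2$, $|D\varphi|\le1$ and $|D^2\varphi|\le C/\eps$. There is a smooth function $g=\Phi_\eps*g$ on $\R^{1+d}$ such that $L^h_\mu g\le0$ for all $\mu\in\mathcal P$, $|Dg|\le1$, and
\[
|g(t,x)-u^h(t^+,x)|\le C(\eps+t^-/\eps),\qquad|\partial_t^iD^jg|\le C_{ij}\eps^{1-2i-j}\quad(i+j\ge1).
\]
\end{lemma}

\begin{proof}
By Taylor's formula $L^h_\mu\varphi\le C'/\eps$. Put $f=u^h$ for $t\ge0$ and $f=\varphi+C'(t-h)/\eps$ for $t<0$. Then $L^h_\mu f\le0$ on $\R^{1+d}$. For $h=0$ this holds in distributions, by (\ref{super}) and the continuity of $f$ at $t=0$. By (\ref{reg}),
\[
|f(t,x)-f(t',x')|\le|x-x'|+C(\eps+|t-t'|/\eps).
\]
Hence $g=\Pi_\eps*f$ has all the stated properties.
\end{proof}

The assumption on $D^2\varphi$ is harmless, since mollifying $\varphi$ at scale $\eps$ changes each $u^h$ by at most $\eps$. The next proposition needs no ellipticity.

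\begin{proposition}\label{halving}
Let $2<p<6$ and $0<h\le1$. Then
\[
|u^h-u^{h/2}|\le Ch^{1/2-1/p}\quad\text{on }[0,1]\times\R^d,\qquad C=C(d,p,M_p).
\]
\end{proposition}

\begin{proof}
Put $\eps=h^{1/2-1/p}$ and $\eta=h^{1/p}$, so that $\eta^2\eps^2=\eta^p=h$. By (\ref{reg}) we may assume that $\eta$ is small. We may also assume $|D^2\varphi|\le C/\eps$. Let $\{h_1,h_2\}=\{h,h/2\}$, in either order. It suffices to show that $u^{h_2}\le u^{h_1}+C\eps$.

\emph{Step 1: rescaling.} Take $g$ from Lemma \ref{smooth} for $u^{h_1}$, and let $f(t,x)=\eps^{-1}g(\eps^2t,\eps x)$. Then $f=\Phi*f$, and each derivative of $f$ of positive order is bounded by a constant. Fix $\mu\in\mathcal P$ and write $E=E_\mu$. In the new variables the two steps are
\[
J_i=\eta_i(0,X)+\eta_i^2U,\qquad\eta_i=\sqrt{h_i}/\eps\in[\eta/2,\eta],\qquad U=(-1,\eps Y).
\]
Let $\Delta_iv=v(\cdot+J_i)-v$ and $\nu=\eta N$. We have
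\[
m:=-E\Delta_1f\ge0,\qquad|J_i|\le\nu,\qquad h\le\nu^p,\qquad E\nu^p\le M_ph.
\]
We write $\partial_y$ for the derivative along $y\in\R^{1+d}$, and $\partial_X$ for $\partial_{(0,X)}$.

Let $\omega(y)=c_d(1+|y|)^{-d-3}$ be a probability density on $\R^{1+d}$. Fix a point $z$ and put $\|v\|_r=(\omega*|v|^r)(z)^{1/r}$ for $r=1,2$. No constant below depends on $z$ or $\mu$. If $v=\Phi*v$ is bounded, then $|\partial^\alpha v|^r\le C_\alpha|\partial^\alpha\Phi|*|v|^r$. Since $\omega(y+y')\le(1+|y'|)^{d+3}\omega(y)$, this gives
\begin{equation}\label{bern}
\|\partial^\alpha v(\cdot+y)\|_r\le C_\alpha\|v\|_r,\qquad|y|\le1.
\end{equation}
In particular $\|v(\cdot+y)-v-\partial_yv\|_r\le C|y|\,\|\partial_yv\|_r$. So there is $\theta=\theta(d)\in(0,1)$ such that
\begin{equation}\label{diff}
\|\partial_yv\|_r\le2\|v(\cdot+y)-v\|_r,\qquad|y|\le\theta.
\end{equation}

Choose $q\in(1,2)$ with $2+4/q\ge p$, and define
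\begin{gather*}
\Psi(x,A)=|x|^2+\tr|A|^q,\qquad V=(Df,D^2f),\\
B=\Delta_2\Psi(V)-\ip{\nabla\Psi(V)}{\Delta_2V},\qquad\mathcal D=E\|B\|_1.
\end{gather*}
Thus $B$ is the sum of $|\Delta_2Df|^2$ and of the nonnegative quantity $B_q(A',A)$ of Lemma \ref{matrix}, with $A=D^2f$ and $A'=D^2f(\cdot+J_2)$. Finally let
\[
H=\eta\|D\partial_Xf\|_2\mathbf 1_{\{\nu\le\theta\}},\qquad S=\eta(\|\partial_tf\|_2+\eps).
\]
The number $S$ is not random, and $\eta^2\|\partial_Uf\|_2\le\nu S$.

\emph{Step 2: the remainders.} Set $\mathcal Lf=E[\partial_Uf+\frac12\partial_X^2f]$ and
\[
R_i=\Delta_if-\partial_{J_i}f-\tfrac12\eta_i^2\partial_X^2f+\eta_i^3\partial_t\partial_Xf,\qquad\mathcal R=E(\|R_1\|_1+\|R_2\|_1).
\]
Since $EX=0$,
\begin{equation}\label{cons}
E\Delta_if=\eta_i^2\mathcal Lf+ER_i.
\end{equation}
We claim that for every $\kappa>0$
\begin{equation}\label{absorb}
\mathcal R\le\kappa(\mathcal D+\|m\|_1)+C_\kappa h.
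\end{equation}

On $\{\nu>\theta\}$ we have $|R_i|\le C\nu^2\le C\nu^p$. Suppose that $\nu\le\theta$. The function $R_i$ is the sum of $\eta_i^3\eps\partial_X\partial_Yf+\frac12\eta_i^4\partial_U^2f$ and of the third order Taylor remainder along $J_i$. So (\ref{bern}) gives
\[
\|R_i\|_1\le C(\sqrt hH+\nu^3S+\|\partial_{J_i}^3f\|_1)\le C(\sqrt hH+\nu^3S+\eta^3\|\partial_X^3f\|_1).
\]
To the last term we apply (\ref{diff}) with $v=\partial_X^2f$ and $y=J_2$. We then use Lemma \ref{matrix} with $x=\eta X$, H\"older's inequality and (\ref{bern}):
\[
\eta^3\|\partial_X^3f\|_1\le C\eta^2\|\Delta_2\partial_X^2f\|_1+C\nu^3S\le C\|B\|_1^{1/2}H^{1-q/2}\nu^{1+q/2}+C\nu^3S.
\]
Apply Young's inequality, with exponents $2$, $4/(2-q)$ and $4/q$ for the triple product. Each of $h$, $\nu^6$ and $\nu^{2+4/q}$ is at most $\nu^p$. Taking expectations, we get for every $\kappa>0$
\begin{equation}\label{young}
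\mathcal R\le\kappa(\mathcal D+EH^2+S^2)+C_\kappa h.
\end{equation}

It remains to bound $H$ and $S$. By (\ref{diff}) with $v=Df$ we have $H\le C\|\Delta_2Df\|_2+C\nu S$, so
\[
EH^2\le C\mathcal D+C\eta^2S^2.
\]
Next we use $\partial_tf=\frac12E\partial_X^2f+\eps E\partial_Yf-\mathcal Lf$. Since $E[N^2\mathbf 1_{\{\nu>\theta\}}]\le C\eta^{p-2}\le C\eps$,
\[
\eta\|E\partial_X^2f\|_2\le E[NH]+C\eta\eps\le C(EH^2+h)^{1/2}.
\]
Since $\mathcal Lf$ is bounded, (\ref{cons}) with $i=1$ gives
\[
\eta^2\|\mathcal Lf\|_2^2\le C\eta_1^2\|\mathcal Lf\|_1\le C(\|m\|_1+\mathcal R).
\]
Thus $S^2\le C(EH^2+\|m\|_1+\mathcal R+h)$. As $\eta$ is small, it follows that $EH^2+S^2\le C(\mathcal D+\|m\|_1+\mathcal R+h)$. Inserting this in (\ref{young}) with $\kappa$ small proves (\ref{absorb}).

\emph{Step 3: the corrected function.} Let $w=\omega*(f-c\Psi(V))$, with $c>0$ to be chosen. By (\ref{cons}), the function $v=E\Delta_2f$ satisfies
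\[
v=-\tfrac{h_2}{h_1}m+E\big[R_2-\tfrac{h_2}{h_1}R_1\big].
\]
Also $E\Delta_2V=(Dv,D^2v)$, and $\nabla\Psi(V)$ is bounded. By (\ref{bern}),
\begin{align*}
E\Delta_2w(z)&\le(\omega*v)(z)+Cc\|v\|_1-c\mathcal D\\
&\le-\tfrac12\|m\|_1+2\mathcal R+2Cc(\|m\|_1+\mathcal R)-c\mathcal D.
\end{align*}
Fix $c$ with $2Cc\le1/4$, and then take $\kappa$ small in (\ref{absorb}). We obtain $E\Delta_2w(z)\le Ch$ for all $z$ and $\mu$. Moreover $|w-f|\le C$, because $\omega$ has a finite first moment.

So $\bar w(t,x)=\eps w(t/\eps^2,x/\eps)$ satisfies $L^{h_2}_\mu\bar w\le C\eps$ for all $\mu$, and $|\bar w-u^{h_1}|\le C\eps$ for $t\ge0$. The quantity $\sup_x(u^{h_2}-\bar w)(t,x)$ is at most $C\eps$ for $0\le t<h_2$. It grows by at most $C\eps h_2$ when $t$ increases by $h_2$. Hence it is at most $C\eps$ on $[0,1]$.
\end{proof}

\section{The uniformly elliptic case}

In this section we assume that for some $\lambda>0$
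\begin{equation}\label{ell}
-\hE[-\ip xX^2]\ge\lambda|x|^2,\qquad x\in\R^d.
\end{equation}
This means that $a\ge\lambda I$ on $\Gamma$. It is equivalent to the ellipticity condition in \cite[Lemma 5.4]{Peng}. Constants now depend on $d$, $\lambda$ and $M_{d+6}$.

We quote two results on parabolic equations. The first is the interior $C^{1+\alpha/2,2+\alpha}$ estimate for uniformly parabolic Bellman equations (see \cite{Kr87}, \cite{Wang}). By scaling and (\ref{reg}), it shows that $u$ is a classical solution for $t>0$ and that
\begin{equation}\label{EK}
|\partial_tu|+|D^2u|\le Ct^{-1/2},\qquad0<t\le4.
\end{equation}
The second is the Harnack inequality of Krylov and Safonov \cite{KS}. Let $v\ge0$ be a classical solution of $L_{a(t,x),b(t,x)}v=0$ on $\{t>t_0\}$, with measurable coefficients valued in $\Gamma$. Then
\begin{equation}\label{harnack}
v(t,x)\le Cv(t+r^2,x')\qquad\text{if }|x-x'|\le r\le2,\quad r^2\le t-t_0.
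\end{equation}

We measure how far $u$ is from being affine by
\[
\beta(t,x)=t^{-1/2}\min_\ell\max_{(t,x)+Q_{\sqrt t/2}}|u-\ell|,\qquad0<t\le4.
\]
Here and below $\ell$ is an affine function of $x$ alone with $|D\ell|\le1$. By (\ref{reg}), $\beta$ is continuous, $\beta\le C$, and $\sqrt t\,\beta$ is $1$-Lipschitz in $x$.

Let $\psi$ be the probability density proportional to $\chi(t/4,x/2)$. For $R\ge2\eps$ we define
\begin{equation}\label{rho}
\rho^R=\int_\eps^\infty\psi_{r\wedge R}\,\frac{\eps\,dr}{r^2}.
\end{equation}
This is a probability density supported in $Q_{4R}$. Keeping only $r\in[r_*,2r_*]$, where $r_*=\max(\eps,[y]/2)$, we see that
\begin{equation}\label{heavy}
\rho^R(y)\ge c\,\eps(\eps+[y])^{-d-3},\qquad y\in Q_{2R}.
\end{equation}
We take $\eps=K\sqrt h$, where $K$ is the constant of Lemma \ref{kernel}, and we put $R(t)=\sqrt t/20$.

\begin{proposition}\label{transfer}
Let $40\eps\le\delta\le1/2$, $\{h_1,h_2\}=\{0,h\}$ and $\gamma\ge\sqrt h$. Let $F\ge0$ be bounded and continuous. Suppose that $g=\Phi_\eps*g$ is smooth with bounded derivatives, that $L^{h_1}_\mu g\le-\Pi_\eps*F$ for all $\mu$, and that
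\begin{equation}\label{close}
|g(t,x)-u(t^+,x)|\le\gamma+C_0(t^++t^-/\eps)\quad\text{on }\R^{1+d}.
\end{equation}
Put $w(t,x)=(\rho^{R(t)}*g)(t,x)$ for $t\ge\delta^2$. Then for all $\mu$ and all $z=(t,x)$ with $3\delta^2\le t\le2$,
\[
L^{h_2}_\mu w(z)\le-c\min_{z+Q_{R(t)}}F+C\sqrt h\Big(t^{-1}\min_{z+Q_{R(t)}}\beta+\gamma t^{-3/2}+t^{-1/2}\Big).
\]
The constants may depend on $C_0$, but not on $F$, $\gamma$ or $\delta$.
\end{proposition}

\begin{proof}
Let $z'=(t',x')$ minimize $\beta$ on $z+Q_{R(t)}$, and let $\ell$ attain the minimum defining $\beta(z')$. Put $o=\sqrt t\,\beta(z')+\gamma+t$. Let $R\in[R(t-h),R(t)]$. Then $2\eps\le R\le1$, $R$ is comparable to $\sqrt t$, and $z+Q_{8R}\subset z'+Q_{\sqrt{t'}/2}$. So (\ref{close}) and (\ref{reg}) give
\begin{equation}\label{gl}
|g-\ell|(z-y)\le Co+C\eps^{-1}[y]^2\mathbf 1_{\{[y]>8R\}}.
\end{equation}
Take $k$ and $e$ from Lemma \ref{kernel}, with $A=L^{h_1}_\mu$ and $B=L^{h_2}_\mu$. Since $g=\Phi_\eps*g$, $Ag\le0$ and $|k|\le\rho^R/2$,
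\[
B(\rho^R*g)=(\rho^R+k)*Ag+e*g\le-\tfrac12\rho^R*\Pi_\eps*F+e*g.
\]
The density $\Pi$ is analytic, so it has positive mass on $Q_1$. By (\ref{heavy}), $\rho^R*\Pi_\eps$ then has mass at least $c$ on $Q_{2\eps}\subset Q_{R(t)}$. This gives the term in $F$. By (\ref{gl}) and (\ref{ebounds}),
\[
|e*g|(z)\le C\big(\sqrt hR^{-3}o+\eps^{-1}h^{3/2}R^{-3}+\sqrt hR^{-1}\big)\le C\sqrt h\,t^{-3/2}o.
\]

We still have to account for the dependence of $R$ on $t$. The value $Bw(z)$ equals $B(\rho^R*g)(z)$ at $R=R(t-h_2)$, minus the mean of $\frac d{ds}(\rho^{R(s)}*g)(z)$ over $s\in[t-h_2,t]$. If $h_2=0$, this mean is the value at $s=t$. The kernel $\partial_R\rho^R=(\eps/R)\partial_R\psi_R$ is even and has integral zero, so it annihilates $\ell$. It is supported in $Q_{4R}$ and has $L^1$ norm at most $C\eps R^{-2}$. As $R'(s)\le C/R(s)$, (\ref{gl}) bounds the extra term by $C\sqrt h\,t^{-3/2}o$ as well.
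\end{proof}

The trivial bound $\beta\le C$ would now lead to the rate $\log n/\sqrt n$. The next estimate replaces the logarithm by its square root.

\begin{proposition}\label{square}
Let $0<\delta\le1/2$ and $\delta^2\le T\le4$. Let $Z$ be a controlled process started at $x$, with loss $l=u(T,x)-E\varphi(Z_T)\ge0$. Then
\[
E\int_{\delta^2}^T\beta(t,Z_{T-t})\frac{dt}t\le C\sqrt{\log(1/\delta)}\,(1+l/\delta)^{1/2}.
\]
\end{proposition}

\begin{proof}
We index everything by the remaining time. Thus $\bar Z_t=Z_{T-t}$, and $E_t$ is the conditional expectation given the past at time $T-t$.

\emph{Step 1: an energy bound.} Take a probability density $\kappa(t,x)=\kappa^0(t)e^{-\sqrt{1+|x|^2}}$ with $\kappa^0\in C_c^\infty(-1,0)$, and let $f=\kappa_\delta*u$ on $\{t\ge0\}$. Then $|f-u|\le C\delta$ and $|Df|\le1$. By (\ref{super}), $-L_{a,b}u$ is a nonnegative measure. Since $|D\kappa|\le\kappa$, it follows that
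\[
\delta\,|L_{a,b}Df|\le-L_{a,b}f,\qquad(a,b)\in\Gamma.
\]
Let $m_t=-L_{a,b}f(t,\bar Z_t)\ge0$, where $(a,b)$ is the current control, and let $p_t=Df(t,\bar Z_t)$. The drift of $p$ has norm at most $m_t/\delta$. Put
\[
\mathcal N(r,s)=\int_r^s\big(|D^2f(t,\bar Z_t)\sqrt a|^2+m_t/\delta\big)\,dt.
\]
It\^o's formula for $f$ gives $E\int_0^Tm_t\,dt\le l+C\delta$. It\^o's formula for $|p|^2$ then gives
\begin{equation}\label{energy}
E\mathcal N(0,T)\le C(1+l/\delta).
\end{equation}
In the same way $E_s|p_r-p_s|^2\le4E_s\mathcal N(r,s)$ for $r\le s$.

Let $\ell_s(y)=f(s,\bar Z_s)+\ip{p_s}{y-\bar Z_s}$. As $r$ decreases from $s$, the process $(f-\ell_s)(r,\bar Z_r)$ starts at $0$. Its drift is $-m_r-\ip{p_s}b$ and its diffusion coefficient is $\sqrt a\,(p_r-p_s)$. Hence
\begin{equation}\label{affine}
E_s|u-\ell_s|(r,\bar Z_r)\le C\Big(\delta+s+\delta E_s\mathcal N(r,s)+\sqrt{sE_s\mathcal N(r,s)}\Big).
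\end{equation}

\emph{Step 2: from means to maxima.} Fix $t\ge\delta^2$ and $s=4^kt\le T$ with $k\ge1$. For $r\ge t/2$ define
\[
v_1(r,\cdot)=P_{r-t/2}\ell_s,\qquad v_2(r,\cdot)=P_{r-t/2}\big(u(t/2,\cdot)\wedge\ell_s\big).
\]
Then $|v_1-\ell_s|\le Cr$. The functions $u-v_2$ and $v_1-v_2$ are nonnegative, and their sum $v$ dominates $|u-v_1|$. Since $v_2$ is a supermartingale along $\bar Z$ from $s$ on,
\[
v_2(s,\bar Z_s)\ge\ell_s(\bar Z_s)-Cs-E_s|u-\ell_s|(t/2,\bar Z_{t/2}).
\]
So $v(s,\bar Z_s)$ obeys a bound of the form (\ref{affine}) with $r=t/2$.

Each of $u-v_2$ and $v_1-v_2$ is a difference of two classical solutions. It therefore solves a linear equation with coefficients in $\Gamma$, and (\ref{harnack}) applies with $t_0=t/2$. Suppose that $|\bar Z_t-\bar Z_s|\le A\sqrt s$, and let $(r,y)\in(t,\bar Z_t)+Q_{\sqrt t/2}$. We pass from $(r,y)$ to $(s/2,y)$ in at most $2k+2$ applications of (\ref{harnack}). We pass from there to $(s,\bar Z_s)$ in $\lceil2(A+1)^2\rceil$ equal steps. Therefore
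\begin{equation}\label{betak}
\beta(t,\bar Z_t)\le C_AC_1^k\Big(\frac\delta{\sqrt t}+\sqrt t+\sqrt{E_s\mathcal N(t/2,s)}\Big)\quad\text{if }|\bar Z_t-\bar Z_s|\le A\sqrt s,
\end{equation}
where $C_1\ge1$ does not depend on $A$. We have dropped the term that is linear in $E_s\mathcal N$. This is allowed because (\ref{betak}) follows from $\beta\le C$ when $E_s\mathcal N\ge1$.

\emph{Step 3: the choice of $k$.} Let $k_0$ be the largest integer with $4^{k_0}t\le T$. For $0\le k\le k_0$ let
\[
\Omega_k=\{|\bar Z_t-\bar Z_{4^jt}|>A2^j\sqrt t\ \text{ for }j=1,\dots,k\}.
\]
The variables $I_j=|\bar Z_{4^{j-1}t}-\bar Z_{4^jt}|/(2^j\sqrt t)$ satisfy $E_{4^jt}\,e^{2I_j}\le C_2$, because $\Gamma$ is bounded. On $\Omega_k$ we have $2\sum_{j\le k}I_j\ge Ak$. Thus $P(\Omega_k)\le(C_2e^{-A})^k$. We fix $A$ so that this is at most $(2C_1)^{-2k}$. In particular $P(\Omega_{k_0})\le4t/T$.

Use (\ref{betak}) on $\Omega_{k-1}\setminus\Omega_k$, and use $\beta\le C$ on $\Omega_{k_0}$. The Cauchy--Schwarz inequality gives
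\[
E\beta(t,\bar Z_t)\le C\Big(\frac\delta{\sqrt t}+\sqrt t+\frac tT\Big)+C\sum_{k=1}^{k_0}2^{-k}\sqrt{E\mathcal N(t/2,4^kt)}.
\]
The first term has a bounded integral against $dt/t$ on $[\delta^2,T]$. By Fubini's theorem,
\[
\int_0^{4^{-k}T}E\mathcal N(t/2,4^kt)\frac{dt}t\le\log(2\cdot4^k)\,E\mathcal N(0,T).
\]
The Cauchy--Schwarz inequality in $dt/t$ and (\ref{energy}) finish the proof.
\end{proof}

\section{Central Limit Theorem with rates}

\begin{theorem}\label{main}
Let $\{(X_i,Y_i)\}_{i\ge1}$ be as in Section 2, and let $n\ge1$.

\emph{(i)} For every $p\in(2,6)$,
\[
\mathbf d_n\le Cn^{1/p-1/2},\qquad C=C(d,p,M_p).
\]

\emph{(ii)} If the ellipticity condition (\ref{ell}) holds, then
\[
\mathbf d_n\le C\sqrt{\frac{1+\log n}n},\qquad C=C(d,\lambda,M_{d+6}).
\]

\emph{(iii)} Suppose that (\ref{ell}) holds, that $|D\varphi|\le1$, and that $|D\varphi(x)-D\varphi(y)|\le|x-y|^\alpha$ for some $\alpha\in(0,1]$. Then
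\[
\big|\hE[\varphi(\bar S_n)]-\tE[\varphi(\xi+\zeta)]\big|\le Cn^{-1/2},\qquad C=C(d,\lambda,M_{d+6},\alpha).
\]
\end{theorem}

None of the three bounds can be improved.

\begin{proposition}\label{sharp}
There is $c>0$ such that the following statements hold in every dimension, with $Y=0$.

\emph{(a)} For every $p>2$ and every $n$ there is a distribution with $M_p\le2^p$ and $\mathbf d_n\ge cn^{1/p-1/2}$.

\emph{(b)} There is a fixed distribution satisfying (\ref{ell}) such that $\mathbf d_n\ge c\sqrt{\log n/n}$ for all large $n$.

\emph{(c)} There are a fixed distribution and a fixed $\varphi$ as in (iii) for which the error is at least $cn^{-1/2}$ for all large $n$.
\end{proposition}

Part (ii) also applies to classical martingales, for which Wasserstein bounds of order $\log n/\sqrt n$ are known (see \cite{FKS}, \cite{Rol}).

\begin{corollary}
Let $\eta_1,\dots,\eta_n$ be martingale differences in $\R^d$ with $|\eta_i|\le M$ and conditional covariance $I$. The $1$-Wasserstein distance from the law of $n^{-1/2}\sum_i\eta_i$ to the standard normal law is at most $C(d,M)\sqrt{(1+\log n)/n}$.
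\end{corollary}

\begin{proof}
Let $Y=0$, and let $\mathcal P$ consist of all centered laws with covariance $I$ on $\{|x|\le M\}$. Backward induction gives $E\varphi(n^{-1/2}\sum_i\eta_i)\le\hE[\varphi(\bar S_n)]$. Apply (ii) to $\varphi$ and to $-\varphi$.
\end{proof}

The chain built in the proof of (b) shows that this order is optimal too.

\begin{remark}
The new range in (i) is $3<p<6$; for $p\le3$ the method of \cite{Kr20} suffices. The distribution in (a) depends on $n$. We do not determine the best exponent for a fixed degenerate distribution with all moments finite; it lies between $1/3$ and $1/2$. Also, the constant in (ii) involves $M_{d+6}$, whereas the one-dimensional bound of \cite{Song26} needs only a third moment. We do not know the least moment needed for (ii).
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), sum the bound of Proposition \ref{halving} over $h=2^{-k}/n$, $k\ge0$. By Peng's theorem $u^h(1,0)\to u(1,0)$ along this sequence.

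For (ii) and (iii), let $h=1/n$, $\eps=K\sqrt h$ and $\delta=\Lambda\sqrt h$. Here $\Lambda=\Lambda_0\sqrt{1+\log n}$ in case (ii) and $\Lambda=\Lambda_0$ in case (iii). The constant $\Lambda_0\ge40K$ is chosen at the end. We have to prove that $|u^h-u|(1,0)\le C\delta$. By (\ref{reg}) we may assume $\delta\le1/2$, and
\begin{equation}\label{initial}
|u-\varphi|+|u^h-\varphi|\le C\delta\qquad\text{for }0\le t\le4\delta^2.
\end{equation}
After mollification we may also assume $|D^2\varphi|\le C/\eps$. In the notation of Proposition \ref{square},
\begin{equation}\label{sq}
\sqrt h\,E\int_{\delta^2}^T\beta(t,Z_{T-t})\frac{dt}t\le C\delta(1+l/\delta)^{1/2}.
\end{equation}
In case (ii) this is that proposition. In case (iii) we take for $\ell$ the tangent of $\varphi$ at $x$. Then (\ref{control}) gives $\beta(t,x)\le Ct^{\alpha/2}$, and (\ref{sq}) follows.

The kernel $\psi$ is even, so (\ref{EK}) gives $|\psi_r*u-u|(t,x)\le Cr^2/\sqrt t$ for $r\le R(t)$ and $t\le2$. Hence
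\begin{equation}\label{moll}
\int_\eps^\infty|\psi_{r\wedge R(t)}*u-u|(t,x)\,\frac{\eps\,dr}{r^2}\le C\eps,\qquad\delta^2\le t\le2.
\end{equation}

\emph{The upper bound.} Choose a continuous function $\theta$ with $\mathbf 1_{[2\delta^2,3]}\le\theta\le\mathbf 1_{[\delta^2,4]}$, and let $F=C_*\sqrt h\,\theta(t)\beta(t,x)/t$. By (\ref{control}) and (\ref{sq}),
\[
0\le u_F-u\le\sup_{l\ge0}\big(CC_*\delta(1+l/\delta)^{1/2}-l\big)\le C(C_*)\,\delta
\]
for $t\le4$. By dynamic programming the same bound holds for all $t$. Let $g_0$ be the function constructed in Lemma \ref{smooth} for $u$, and put
\[
g=g_0+\Pi_\eps*\big((u_F-u)\mathbf 1_{\{t\ge0\}}\big).
\]
This is the same construction applied to $u_F$, so (\ref{super}) gives $L^0_\mu g\le-\Pi_\eps*F$. Condition (\ref{close}) holds with $\gamma=C(C_*)\delta$ and with $C_0$ independent of $C_*$.

We can therefore fix $C_*$ so large that, in Proposition \ref{transfer}, the term in $F$ absorbs the term in $\beta$. The resulting function $w$ satisfies
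\[
L^h_\mu w\le C\sqrt h\,(\delta t^{-3/2}+t^{-1/2}),\qquad3\delta^2\le t\le2.
\]
By (\ref{moll}), $|w-u|\le C\delta$ for $\delta^2\le t\le2$. By (\ref{initial}), $u^h\le w+C\delta$ for $2\delta^2\le t\le3\delta^2$. We now argue by induction in steps of $h$. The errors add up to at most $C\sqrt h$, so
\begin{equation}\label{upper}
u^h\le u+C\delta\qquad\text{on }[0,2]\times\R^d.
\end{equation}

\emph{The lower bound.} Let $\Delta=\sup_{[0,1]\times\R^d}(u-u^h)^+$, which is finite by (\ref{reg}). Now take $g$ from Lemma \ref{smooth} for $u^h$. Condition (\ref{close}) holds with $\gamma=C\delta+\Delta$: we use (\ref{upper}) for $t\le1$ and (\ref{reg}) for $t>1$. Let $w$ be given by Proposition \ref{transfer} with $h_1=h$ and $F=0$. By linearity, its bound for $L^0_\mu w$ holds for all $L_{a,b}w$ with $(a,b)\in\Gamma$.

Fix $x$ and $T\in[3\delta^2,1]$, and choose a controlled process with loss $l\le\delta$. By (\ref{initial}), $w(3\delta^2,\cdot)\ge\varphi-C\delta$. It\^o's formula and (\ref{sq}) give
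\begin{equation}\label{ito}
u(T,x)\le Ew(3\delta^2,Z_{T-3\delta^2})+C\delta\le w(T,x)+C\delta+C\Delta/\Lambda.
\end{equation}

It remains to compare $w$ with $u^h$ at $(T,x)$. With $R=R(T)$ we have $w\le\rho^R*u^h+C\eps$ there. For $\eps\le r\le\delta$, (\ref{reg}) gives $\psi_{r\wedge R}*u^h-u^h\le Cr$. For $r>\delta$, (\ref{upper}) gives
\[
\psi_{r\wedge R}*u^h-u^h\le C\delta+\Delta+|\psi_{r\wedge R}*u-u|.
\]
We integrate against $\eps r^{-2}dr$ and use (\ref{moll}). Since $\eps\log(\delta/\eps)\le\delta$, we obtain
\[
w(T,x)\le u^h(T,x)+C\delta+K\Delta/\Lambda.
\]
Together with (\ref{ito}) and (\ref{initial}), this yields $\Delta\le C\delta+C\Delta/\Lambda$. The constant in the last term does not depend on $\Lambda_0$. Taking $\Lambda_0$ large, we conclude that $\Delta\le C\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

It suffices to treat $d=1$. In higher dimension we append zero coordinates in (a), and independent standard normal coordinates in (b) and (c).

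(a) A three-point law depending on $n$ was proposed for a similar purpose at the end of \cite{Kr20}. Let $\hE$ be linear. Let $X=\pm n^{1/p}$ with probability $1/(2n)$ each, and let $X=0$ otherwise. Then $E|X|^p=1$, so $M_p\le2^p$. Put $\sigma=n^{1/p-1/2}$. The sum $\bar S_n$ lies in $\sigma\mathbb Z$, while $\xi$ is normal with variance $\sigma^2$. The function $\varphi=\mathrm{dist}(\cdot,\sigma\mathbb Z)$ gives $\mathbf d_n\ge c\sigma$.

(c) Let $\eta$ be a classical random variable equal to $2$ with probability $1/5$ and to $-1/2$ with probability $4/5$. Its first three moments are $0$, $1$ and $3/2$. For $X=\eta$, expanding the characteristic function gives $\sqrt n\,E\sin\bar S_n\to-e^{-1/2}/4$, whereas $E\sin\xi=0$.

(b) Let $\hE[f(X)]=\max\{Ef(\eta),Ef(-\eta)\}$. Then $\xi$ is standard normal, and only the sign of the third moment is uncertain. We will choose this sign according to the current position, in the spirit of Bolthausen's examples for the Kolmogorov distance \cite{Bol}. The test function is a Riesz product of the kind used by Salem and Zygmund \cite{SZ}.

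Let $J$ be the largest integer with $4^J\le n^{1/8}$, and define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(x)=\frac12\operatorname{Im}\prod_{j=1}^J\big(1+iJ^{-1/2}\cos4^jx\big).
\]
Then $|\varphi'|\le\sqrt e/2<1$. The sums $\sum_je_j4^j$ with $e_j\in\{0,\pm1\}$ are distinct. So $\varphi'$ has mean zero, and its coefficient at $\cos4^jx$ is $1/(2\sqrt J)$. The function $u$ solves $\partial_tu=\frac12D^2u$. The heat kernel and Bernstein's inequality for trigonometric polynomials give
\[
|D^4u(t,\cdot)|\le C\min(t^{-3/2},n^{3/8}).
\]
With $h=1/n$, Taylor's formula yields
\[
Eu(t,x\pm\sqrt h\,\eta)-u(t+h,x)=\pm\tfrac14h^{3/2}D^3u(t,x)+O(h^2n^{3/8}).
\]

Let $\eta_1,\eta_2,\dots$ be independent copies of $\eta$, and let $t_k=1-(k+1)h$. Define $Z_0=0$ and $Z_{k+1}=Z_k\pm\sqrt h\,\eta_{k+1}$, where the sign is that of $D^3u(t_k,Z_k)$ (plus if this vanishes). Backward induction gives
\begin{equation}\label{dom}
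Ef(Z_k)\le\hE[f(\sqrt{kh}\,\bar S_k)]
\end{equation}
for every Lipschitz $f$. Therefore
\begin{equation}\label{gain}
\mathbf d_n\ge E\varphi(Z_n)-u(1,0)\ge\frac{h^{3/2}}4\sum_{k=0}^{n-1}E|D^3u(t_k,Z_k)|-Cn^{-5/8}.
\end{equation}

Fix $1\le j\le J$. For large $n$ there are at least $16^{-j}n/2$ indices $k$ with $16^{-j}\le t_k\le2\cdot16^{-j}$, and each of them has $kh\ge1/2$. For such $k$ put $v=|D^3u(t_k,\cdot)|$. The coefficient of $D^3u(t_k,\cdot)$ at $\cos4^jx$ has modulus at least $c16^j/\sqrt J$. Thus
\[
Ev(\sqrt{kh}\,\xi)\ge c\int_{-\pi}^\pi v\,dx\ge c16^j/\sqrt J.
\]
Moreover $\mathrm{Lip}(v)\le C64^j\le C16^jn^{1/8}$. We apply (\ref{dom}) to $-v$, and then Theorem \ref{main}(i) with $p=4$. For large $n$ this gives
\[
Ev(Z_k)\ge16^j\big(c/\sqrt J-Cn^{-1/8}\big)\ge c'16^j/\sqrt J.
\]
So each $j$ contributes at least $c(nJ)^{-1/2}$ to (\ref{gain}). Different $j$ use disjoint sets of indices. Hence $\mathbf d_n\ge c\sqrt{J/n}$ for large $n$, which proves (b).\ \rule{0.5em}{0.5em}

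\section{Appendix: a matrix inequality and a kernel identity}

For $1<q<2$ and symmetric matrices $A$, $A'$, let
\[
B_q(A',A)=\tr|A'|^q-\tr|A|^q-q\tr\big[\mathrm{sgn}(A)|A|^{q-1}(A'-A)\big].
\]
The first lemma follows the usual proof of Klein's trace inequality.

\begin{lemma}\label{matrix}
We have $B_q(A',A)\ge0$, and for all $x\in\R^d$,
\[
\ip{(A'-A)x}x^2\le C_q\,B_q(A',A)\,(|Ax|+|A'x|)^{2-q}|x|^{2+q}.
\]
\end{lemma}

\begin{proof}
Take orthonormal eigenbases, $Ae_i=l_ie_i$ and $A'e_j'=l_j'e_j'$. Put $c_{ij}=\ip{e_i}{e_j'}$ and $s_{ij}=|l_i|+|l_j'|$, and omit all terms with $s_{ij}=0$. Between $l_i$ and $l_j'$ the second derivative of $|\cdot|^q$ is at least $q(q-1)s_{ij}^{q-2}$. Hence
\[
B_q(A',A)=\sum_{i,j}c_{ij}^2B_q(l_j',l_i)\ge\frac{q(q-1)}2\sum_{i,j}c_{ij}^2(l_j'-l_i)^2s_{ij}^{q-2}.
\]
With $x_i=\ip x{e_i}$ and $x_j'=\ip x{e_j'}$ we have $\ip{(A'-A)x}x=\sum_{i,j}c_{ij}(l_j'-l_i)x_ix_j'$. By H\"older's inequality,
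\[
\sum_{i,j}s_{ij}^{2-q}x_i^2(x_j')^2\le(|Ax|^{2-q}+|A'x|^{2-q})|x|^{2+q}.
\]
The Cauchy--Schwarz inequality now gives the result.
\end{proof}

\begin{lemma}\label{kernel}
Assume (\ref{ell}). There are $K\ge1$ and $C$, depending only on $d$, $\lambda$ and $M_{d+6}$, with the following property. Let $\eps=K\sqrt h$, $2\eps\le R\le1$, $\mu\in\mathcal P$ and $\{A,B\}=\{L^0_\mu,L^h_\mu\}$. Then
\[
(B-A)(\rho^R*\Phi_\eps)=Ak+e,
\]
where $k$ is smooth, $|k|\le\rho^R/2$, and
\begin{equation}\label{ebounds}
\int|e|\le C\sqrt hR^{-3},\qquad\int_{[y]>8R}[y]^5|e(y)|\,dy\le Ch^{3/2},\qquad|e*\ell|\le C\sqrt hR^{-1}
\end{equation}
for every affine function $\ell$ of $x$ with $|D\ell|\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the symbols.} Both operators are Fourier multipliers. Let $\sqrt h\le r\le1$ and $\eta=\sqrt h/r$. Evaluate the symbols of $L^0_\mu$ and $L^h_\mu$ at $(\tau/r^2,\theta/r)$ and multiply them by $r^2$. The results are
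\[
\sigma^0=-i\tau-\tfrac12\ip{a_\mu\theta}\theta+ir\ip{b_\mu}\theta,\qquad\sigma^h=\eta^{-2}E_\mu[e^{i\Theta}-1],
\]
where $\Theta=\eta\ip\theta X+\eta^2(r\ip\theta Y-\tau)$. On $Q_2$, the derivatives of order $j$ of $e^{i\Theta}-1-i\Theta+\Theta^2/2$ are bounded by $C(\eta N)^{\max(3,j)}$. The polynomial $\eta^{-2}E_\mu[i\Theta-\Theta^2/2]-\sigma^0$ has coefficients of size $O(\eta)$. Hence
\begin{equation}\label{symbol}
\|\sigma^h-\sigma^0\|_{C^{d+6}(Q_2)}\le C\sqrt h/r.
\end{equation}
On $\Sigma=Q_2\setminus Q_{1/4}$ we have $|\sigma^0|\ge\max(\lambda|\theta|^2/2,|\tau|-C|\theta|)\ge c$. So if $K$ is large and $r\ge\eps$, both $\sigma^h/\sigma^0-1$ and $\sigma^0/\sigma^h-1$ are $O(\sqrt h/r)$ in $C^{d+6}(\Sigma)$. The function $\widehat{\rho^R}(\tau/r^2,\theta/r)$ is an average of the functions $\hat\psi(s^2\tau,s\theta)$, $s>0$. Since $\hat\psi$ is a Schwartz function, these are uniformly bounded in $C^{d+6}(\Sigma)$.

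\emph{Step 2: the kernel $k$.} Choose $\eps=r_0<\dots<r_m=R$ with $2\le r_{j+1}/r_j\le4$. Write $\hat A$ and $\hat B$ for the symbols, and define real kernels $k^j$ by
\[
\widehat{k^j}=\widehat{\rho^R}\,(\hat B/\hat A-1)(\widehat{\Phi_{r_j}}-\widehat{\Phi_{r_{j+1}}}),\qquad0\le j<m.
\]
After rescaling with $r=r_j$, this function is supported in $\overline\Sigma$ and is $O(\sqrt h/r_j)$ in $C^{d+6}$. Fourier inversion gives
\[
|\partial_t^iD^lk^j(y)|\le C\sqrt h\,r_j^{3-2i-l}(r_j+[y])^{-d-6},\qquad2i+l\le2.
\]
The sum $k'=\sum_jk^j$ has integral zero and satisfies
\[
Ak'=(B-A)\big(\rho^R*(\Phi_\eps-\Phi_R)\big),\qquad|k'(y)|\le C\sqrt h(\eps+[y])^{-d-3}.
\]
Let $k(t,x)=\chi(t/R^2,x/R)k'(t,x)$, which is supported in $Q_{2R}$. By (\ref{heavy}), $|k|\le(C/K)\rho^R$, where $C$ does not depend on $K$. We now fix $K$ so that $|k|\le\rho^R/2$.

\emph{Step 3: the error $e$.} Let $k''=k'-k$. It vanishes on $Q_R$, so the bounds on $k^j$ give
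\[
\int|\partial_t^iD^lk''|\le C\sqrt hR^{-1-2i-l},\qquad2i+l\le2.
\]
By Taylor's formula and $E_\mu X=0$,
\[
\int|Ak''|\le C\int(|\partial_tk''|+|Dk''|+|D^2k''|)\le C\sqrt hR^{-3}.
\]
By (\ref{symbol}) with $r=R$, we also have $\int|(B-A)\Phi_R|\le C\sqrt hR^{-3}$. Since $e=\rho^R*(B-A)\Phi_R+Ak''$, the first bound in (\ref{ebounds}) follows.

For the other two bounds we use $e=\rho^R*(B-A)\Phi_\eps-Ak$. The step $J=(-h,\sqrt hX+hY)$ satisfies $[J]\le\sqrt hN$. Estimating $A\Phi_\eps$ and $B\Phi_\eps$ separately, we find $\int[y]^5|(B-A)\Phi_\eps|\le Ch^{3/2}$. As $\rho^R$ is supported in $Q_{4R}$, this takes care of the first term of $e$. Outside $Q_{8R}$ the second term is either $0$ or $-h^{-1}E_\mu k(y+J)$, and there $k(y+J)\ne0$ forces $[y]\le2[J]$. Its contribution is thus at most $Ch^{-1}E_\mu([J]^5)\le Ch^{3/2}$.

Finally, $A\ell=B\ell=\ip{b_\mu}{D\ell}$ is a constant. Hence $|e*\ell|\le C|\int k|=C|\int k''|\le C\sqrt h/R$.
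\end{proof}

\end{document}
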